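\documentclass[preprint,nobibnotes,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact equilibrium free energy differences at different temperatures from steady-state transitions, and their optimal sampling cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Patra and Bhattacharya proposed that one set of transitions between two heat-conducting steady states yields the equilibrium free energy difference $\Delta F(T_0)$ for a range of temperatures $T_0$. Their fluctuation relation is approximate and is meant for slow switching. We show that its integrated form can remain biased at infinitely slow switching, and we replace it by a relation that is exact at any switching speed and any temperature difference. Each run is weighted by a function of the heat exchanged before the switch, so the steady-state density is never needed. The relation holds in the limit of a long heat record, or with a record of finite random length if one marker state can be recognized. No exact relation based on records of fixed length can exist: for every length we construct two systems with identical work and heat statistics and different $\Delta F$. We also determine the sampling cost. If the system relaxes at rate $\gamma$ and the second moment of the weight grows at rate $\psi$, then $O(\epsilon^{-2-\psi/\gamma})$ runs give accuracy $\epsilon$ on a whole interval of $T_0$ at once. Under the same hypotheses, no method based on work and heat has a smaller exponent, even for a single $T_0$.
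\end{abstract}

\maketitle

Consider a small system that conducts heat between reservoirs at temperatures $T_H>T_C$, and whose energy depends on a control parameter $\lambda$. An observer switches $\lambda$ from $\lambda_A$ to $\lambda_B$ in a time $\tau$ and records the work and the two heats. The system is never in equilibrium, and its microstate is not observed. The quantity sought is the equilibrium free energy difference $\Delta F(T_0)$ between $\lambda_B$ and $\lambda_A$, at temperatures $T_0$ chosen after the data have been taken. Jarzynski's equality (JE) \cite{jarzynski97} and Crooks' fluctuation theorem (CFT) \cite{crooks99} do not apply, because they need an equilibrium initial state. So do their extensions to several reservoirs and to changes of temperature \cite{jarzynski99,chatelain07,williams08}.

Patra and Bhattacharya \cite{patra16} proposed a generalized CFT for this problem. They substituted canonical densities for the unknown steady-state ones, and stated that the outcome is not exact and requires large $\tau$. The known exact relations answer different questions. Those of Hatano and Sasa \cite{hatano01} and of Gong and Quan \cite{gong15} need the steady-state density or information on the initial microstates. Those of Nakagawa \cite{nakagawa12} and of Komatsu, Nakagawa, Sasa and Tasaki \cite{knst15}, which are the closest to ours, use only work and heat, taken over a long interval around the switch. They contain a \textit{nonequilibrium} free energy, which reduces to the Helmholtz one when the gradient vanishes. More recent work treats a nonequilibrium free energy \cite{goerlich26}, assumes a Gibbsian steady state \cite{fan26}, or starts from equilibrium and gives bounds when some coordinates are hidden \cite{manikandan26}.

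In this work we obtain the Helmholtz $\Delta F(T_0)$ itself, exactly and for any $\tau$, from work and heat alone (Result 1). We then prove that the unbounded record length this requires cannot be avoided (Result 2), and that the resulting estimator has the best possible sampling exponent (Result 3).

We first fix the setting. The microstate $\Gamma$ follows a Markov dynamics, stochastic or deterministic. Time reversal $\Gamma\to\Gamma^*$ preserves the volume element $d\Gamma$ and the energy $E(\Gamma,\lambda)$. With $\beta_\nu=(k_BT_\nu)^{-1}$,
\begin{equation}
f_{eq,A}(\Gamma)=\frac{e^{-\beta_0E(\Gamma,\lambda_A)}}{Z_A},\qquad e^{-\beta_0\Delta F}=\frac{Z_B}{Z_A},
\end{equation}
and $f_{eq,B}$ is defined likewise. The work $W$ and the absorbed heats $Q_H,Q_C$ are additive in time, change sign under reversal, and obey $\Delta E=W+Q_H+Q_C$. Let $\E_\Gamma$ be the average over paths that start at $\Gamma$ under a given protocol, and $\E^R_\Gamma$ the same under the reversed protocol. For a path functional $G\ge0$, let $G^\dagger$ be $G$ evaluated on the reversed path. We assume microscopic reversibility \cite{crooks99,jarzynski00},
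\begin{equation}
\int d\Gamma\,\E_\Gamma\!\left[G\,e^{\beta_HQ_H+\beta_CQ_C}\right]=\int d\Gamma\,\E^R_\Gamma\!\left[G^\dagger\right].
\label{eq:mr}
\end{equation}
This is the standard property of Langevin baths and of jump processes with local detailed balance. The generalized work function of Refs.~\cite{williams08,patra16} is
\begin{equation}
\Delta W_G=\beta_0W+(\beta_0-\beta_H)Q_H+(\beta_0-\beta_C)Q_C=\beta_0\Delta E-\beta_HQ_H-\beta_CQ_C .
\label{eq:wg}
\end{equation}
Unless another interval is indicated, it refers to the switching interval $[0,\tau]$.

Now begin the record at time $-t$, with $\lambda$ held at $\lambda_A$ until time $0$. Give each run the weight
\begin{equation}
\omega_t=e^{-\Delta W_G[-t,0]}=\exp\left\{(\beta_H-\beta_0)Q_H[-t,0]+(\beta_C-\beta_0)Q_C[-t,0]\right\}.
\label{eq:weight}
\end{equation}
The density $f$ at time $-t$ is unknown. The main case is the steady state $f=f_{SS}$, but other densities are allowed. Put $h=f/f_{eq,A}$ and $\bar h(\Gamma)=h(\Gamma^*)$, and write $P_t\varphi(\Gamma)=\E_\Gamma[\varphi(\Gamma(t))]$ for the evolution at fixed $\lambda_A$. Let $\langle\cdot\rangle$ be the average over the actual runs. Let $\langle\cdot\rangle_{eq}$ be the average over fictitious runs with the same two reservoirs, started at time $0$ from $f_{eq,A}$. For any functional $G$ of the switching interval (see Section-I of the Appendix),
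\begin{equation}
\langle\omega_tG\rangle=\left\langle u_t(\Gamma(0))\,G\right\rangle_{eq},\qquad u_t(\Gamma)=(P_t\bar h)(\Gamma^*).
\label{eq:key}
\end{equation}
The unknown density enters only through $u_t$, and ordinary relaxation drives $u_t$ to a constant. Equation (\ref{eq:key}) extends the weighted-density identities for equilibrium initial states \cite{crooks00,hummer01}. It is related to the heat representations of the steady state \cite{kn08,knst15}, used here in the opposite direction to recover the canonical ensemble.

We define a weighted average $\langle G\rangle_w$ under either of two conditions.

(A) \textit{Loss of memory.} For every probability density $g$, the integral $\int g\,P_t\bar h\,d\Gamma$ tends to the same constant $C\in(0,\infty)$ as $t\to\infty$. Then $\langle G\rangle_w=\lim_{t\to\infty}\langle\omega_tG\rangle/\langle\omega_t\rangle$. This condition holds if $h$ is positive and bounded and all densities relax to the steady state in total variation. If $h$ is also continuous, weak relaxation suffices, and the steady state may be singular.

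(B) \textit{A marker.} The run is stationary before time $0$. At the times $0,-\Delta t,-2\Delta t,\ldots$ the observer can tell whether the system is in one marker state, which is invariant under reversal and has positive volume and positive stationary probability. From almost every starting point, inspections at spacing $\Delta t$ eventually find the marker with probability one. Then $\langle G\rangle_w=\langle\omega_{t_m}G\rangle/\langle\omega_{t_m}\rangle$, where $-t_m$ is the latest sighting in each run. No limit is taken.

Every irreducible jump process on finitely many states satisfies (A), and satisfies (B) if it has a recognizable reversal-invariant state. Reverse runs are held at $\lambda_B$ before the reversed protocol and are weighted in the same way.

\textit{Result 1.} Suppose that (A) or (B) holds for the forward runs and for the reverse runs. Then, for every $\tau\ge0$, the weighted distributions of the work function satisfy
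\begin{equation}
\frac{P_w\left[\Delta W_G^F=k\right]}{P_w\left[\Delta W_G^R=-k\right]}=e^{k-\beta_0\Delta F(T_0)},
\label{eq:cft}
\end{equation}
and the forward runs alone satisfy
\begin{equation}
\left\langle e^{-\Delta W_G}\right\rangle_w=e^{-\beta_0\Delta F(T_0)}.
\label{eq:je}
\end{equation}

Equation (\ref{eq:cft}) is the exact counterpart of the relation in Ref.~\cite{patra16}. Five numbers per run, namely the work and the two heats before and during the switch, serve every $T_0$ at which the condition holds. Jensen's inequality gives the second-law bound $\int k\,P_w[\Delta W_G^F=k]\,dk\ge\beta_0\Delta F$.

Without the weights, runs that have density $f$ at time $0$ obey
\begin{equation}
\left\langle e^{-\Delta W_G}\right\rangle=e^{-\beta_0\Delta F}\left\langle\bar h(\Gamma(\tau))\right\rangle^R_{eq},
\label{eq:bias}
\end{equation}
where the last average is over reversed protocols started from $f_{eq,B}$. If a slow reversed protocol ends in the steady state, this factor approaches $\int f_{SS}\bar h\,d\Gamma$, which need not equal one. Test Case 1 makes this explicit. One might hope to repair the relation with some other function of the work and heat over a fixed interval. That is impossible (see Section-III of the Appendix).

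\textit{Result 2.} Fix $T_H>T_C$. For every $t$ there are two systems obeying (\ref{eq:mr}) with the following property. In any run of duration at most $t$ that begins in a steady state, under any protocol, the time-resolved record of $(W,Q_H,Q_C)$ has the same distribution in both systems. Yet their values of $\Delta F(T_0)$ differ at every $T_0$, by an amount independent of $t$.

This is unlike the equilibrium case, where the work distribution of an instantaneous switch already determines $\Delta F$. Long records have a price, however. Heat flows throughout the record, and the weights (\ref{eq:weight}) fluctuate more as $t$ grows. To quantify the trade-off, take $f=f_{SS}$ and a closed interval $I$ of positive inverse temperatures. Say that a system and its protocol belong to the class $\mathcal{C}(K,\gamma,\psi)$ if, for all $\beta_0\in I$ and $t\ge0$,
\begin{subequations}
\label{eq:class}
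\begin{align}
&h\le K,\qquad C=\int f_{SS}\,\bar h\,d\Gamma\ge 1/K,\label{eq:c1}\\
&\int f_{eq,A}\left|P_t\varphi-\int f_{SS}\,\varphi\,d\Gamma'\right|d\Gamma\le Ke^{-\gamma t}\quad\text{for all }|\varphi|\le1,\label{eq:c2}\\
&\langle\omega_t^2\rangle\le Ke^{\psi t},\label{eq:c3}\\
&\sup_\Gamma\E_\Gamma\left[e^{-2\Delta W_G}\right]\le K,\qquad e^{-\beta_0\Delta F}\ge1/K.\label{eq:c4}
\end{align}
\end{subequations}
From $n$ independent forward runs, form the estimate
\begin{equation}
\widehat{\Delta F}(T_0)=-k_BT_0\log\frac{\sum_{l=1}^n\omega_t^{(l)}e^{-\Delta W_G^{(l)}}}{\sum_{l=1}^n\omega_t^{(l)}} .
\label{eq:est}
\end{equation}

\textit{Result 3.} Fix $\gamma,\psi>0$, $T_H>T_C$ and $I$.

(a) Let $I'$ be a closed interval in the interior of $I$, and fix $K$. For small $\epsilon$, a record length and a number of runs
\begin{equation}
t=\gamma^{-1}\log(1/\epsilon)+O(1),\qquad n=O\!\left(\epsilon^{-2-\psi/\gamma}\right)
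\label{eq:upper}
\end{equation}
ensure $\sup_{\beta_0\in I'}|\widehat{\Delta F}-\Delta F|\le\epsilon$ with probability at least $0.9$, for every member of $\mathcal{C}(K,\gamma,\psi)$.

(b) For every $\delta>0$ there are $K$ and $c>0$ such that the following holds for small $\epsilon$. Consider any method that observes $(W,Q_H,Q_C)$ continuously in at most $n$ runs of total duration at most $\mathcal{T}$, each started independently in a steady state. It may choose $\lambda(t)\in[\lambda_A,\lambda_B]$ freely, even by feedback. If it finds $\Delta F$ at one given $\beta_0\in I$ to within $\epsilon$, with probability at least $0.9$ for every member of $\mathcal{C}(K,\gamma,\psi)$, then
\begin{equation}
n+\mathcal{T}\ge c\,\epsilon^{-2-\psi/\gamma+\delta}.
\label{eq:lower}
\end{equation}
This remains true if the class is restricted to systems with $h\ge1/K$.

The proofs are in Sections II and IV of the Appendix. At fixed $\tau$, the total duration used in (a) exceeds $n$ only by a logarithmic factor, so $2+\psi/\gamma$ is the optimal exponent. Adding reverse runs or optimizing the protocol cannot lower it. Nor is it caused by poor overlap between the steady and canonical states. When $1/K\le h\le K$, an observer who could evaluate $h$ would use the weight $1/h(\Gamma(0))$ and need only $O(\epsilon^{-2})$ runs. The factor $\epsilon^{-\psi/\gamma}$ is the cost of having only work and heat.

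Weighting by a finite stretch of history has been used to pass between the steady states of two known dynamics \cite{warren18}. In statistics, Hu and Wager \cite{hu23} found an exponent of the same form, with a matching lower bound, for policy evaluation in partially observed decision processes. The balance of bias and variance in (a) follows theirs. Their lower bound does not give (b), because their models are not subject to (\ref{eq:mr}), which ties the probability of each path to that of its reverse and to the volumes that define $\Delta F$.

Every finite irreducible jump process lies in some class (\ref{eq:class}). One may take for $\gamma$ any number below its spectral gap. Since $\omega_t^2$ equals $e^{2\beta_HQ_H+2\beta_CQ_C}$ up to a bounded factor, one may take for $\psi$ the Perron eigenvalue of the generator with each jump rate multiplied by $e^{2\beta_\nu Q_\nu}$ and the escape rates unchanged. Neither number depends on $T_0$, so moving $T_0$ outside $[T_C,T_H]$ affects only the prefactor in (\ref{eq:upper}). We now work out two cases analytically.

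\textit{Test Case 1:} Take two levels with energies $0$ and $\lambda>0$. Reservoir $\nu$ excites the system at rate $q_\nu/2$ and de-excites it at rate $(1-q_\nu)/2$, where $q_\nu=(e^{\beta_\nu\lambda}+1)^{-1}$. The upper occupation obeys $\dot p=-(p-\bar q)$ with $\bar q=(q_H+q_C)/2$, so $\gamma=1$. With all quantities evaluated at $\lambda_A$,
\begin{equation}
C=\frac{\bar q^{\,2}}{q_0}+\frac{(1-\bar q)^2}{1-q_0}=1+\frac{(\bar q-q_0)^2}{q_0(1-q_0)} .
\end{equation}
A linear reversed protocol ends with $p=\bar q+O(1/\tau)$. Equation (\ref{eq:bias}) therefore gives
\begin{equation}
\lim_{\tau\to\infty}\left[-k_BT_0\log\left\langle e^{-\Delta W_G}\right\rangle\right]=\Delta F-k_BT_0\log C .
\end{equation}
The unweighted generalized JE is thus biased at every $T_0$ except one, however slowly $\lambda$ is changed. The bias is small when $q_0$ is near $\bar q$, but for $N$ independent copies it is $N$ times larger. With the weights, $u_t=C+e^{-t}(h-C)$, and (\ref{eq:key}) gives
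\begin{equation}
\frac{\langle\omega_te^{-\Delta W_G}\rangle}{\langle\omega_t\rangle}=\frac{(1-e^{-t})\,C\,e^{-\beta_0\Delta F}+e^{-t}\langle e^{-\Delta W_G}\rangle}{(1-e^{-t})\,C+e^{-t}},
\end{equation}
which tends to $e^{-\beta_0\Delta F}$ for every $\tau$. The $2\times2$ eigenvalue problem for $\psi$ yields
\begin{equation}
\psi(1+\psi)=\frac{\sinh\mathcal{A}\,\sinh(\mathcal{A}/2)}{4\cosh(\beta_H\lambda_A/2)\cosh(\beta_C\lambda_A/2)},\qquad\mathcal{A}=(\beta_C-\beta_H)\lambda_A .
\end{equation}
The exponent in (\ref{eq:upper}) exceeds $2$ only at second order in the temperature difference.

\textit{Test Case 2:} Take the $\phi^4$ chain of Ref.~\cite{patra16}, with unit masses and Nos\'e-Hoover thermostats on the end particles. For $\nu=H,C$,
\begin{equation}
\dot p_\nu=-\frac{\partial E}{\partial x_\nu}-\zeta_\nu p_\nu,\qquad\tau_\nu^2\dot\zeta_\nu=\beta_\nu p_\nu^2-1,\qquad\dot Q_\nu=-\zeta_\nu p_\nu^2 .
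\end{equation}
Reversal flips all momenta and both $\zeta_\nu$. Use the volume element $d\Gamma=dx\,dp\prod_\nu e^{-\tau_\nu^2\zeta_\nu^2/2}d\zeta_\nu$, whose Gaussian factors cancel in $Z_B/Z_A$. Along the flow its logarithm changes at the rate
\begin{equation}
\sum_\nu\left(-\zeta_\nu-\tau_\nu^2\zeta_\nu\dot\zeta_\nu\right)=\beta_H\dot Q_H+\beta_C\dot Q_C .
\end{equation}
The change of variables $\Gamma(0)\to\Gamma(\tau)^*$ then gives (\ref{eq:mr}), so (\ref{eq:key}) and (\ref{eq:bias}) hold exactly. Result 1 follows for any initial densities with $h$ positive, bounded and continuous, provided that all densities relax weakly to one steady state at $\lambda_A$, and likewise at $\lambda_B$. These steady states may be fractal. We do not prove the relaxation property for this chain.

\textit{In summary}, weighting each run by the heat exchanged before the switch makes the generalized CFT and JE exact at any switching speed, and one data set serves a whole range of temperatures. Records of fixed length cannot achieve this, and the optimal sampling exponent is $2+\psi/\gamma$. The two impossibility statements are worst-case results, proved with models that have velocities and hidden states. They leave room for cheaper methods in narrower classes, such as overdamped systems or systems with a known number of states.

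\section{Appendix}

\subsection{Section-I}
Here we derive (\ref{eq:key}), (\ref{eq:bias}) and Result 1. Replace $G$ in (\ref{eq:mr}) by $G\,e^{-\beta_0E(\Gamma(\tau),\lambda_B)}/Z_A$ and use the second form of (\ref{eq:wg}). This gives the known relation for canonical initial states \cite{jarzynski99,crooks00,williams08},
\begin{equation}
\left\langle G\,e^{-\Delta W_G}\right\rangle_{eq}=e^{-\beta_0\Delta F}\left\langle G^\dagger\right\rangle^R_{eq}.
\label{eq:canon}
\end{equation}
The choice $G=h(\Gamma(0))$ yields (\ref{eq:bias}).

Next apply (\ref{eq:canon}) to the constant protocol on $[-t,0]$, for which the free energy difference vanishes. Take the functional $h(\Gamma(-t))\,\chi\,\varphi(\Gamma(0))$, where $\chi\ge0$ depends on the path in $[-t,0]$ and $\varphi\ge0$. The factor $h$ converts the initial density $f_{eq,A}$ into $f$, so
\begin{equation}
\left\langle\omega_t\,\chi\,\varphi(\Gamma(0))\right\rangle=\int d\Gamma\,f_{eq,A}(\Gamma)\,\varphi(\Gamma^*)\,\E_\Gamma\!\left[\chi^\dagger\,\bar h(\Gamma(t))\right].
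\label{eq:master}
\end{equation}
Let $G\ge0$ be a functional of the switching interval with $\langle G\rangle_{eq}<\infty$, and set $\varphi(\Gamma)=\E_\Gamma[G]$. By the Markov property the left side of (\ref{eq:master}) is $\langle\omega_t\chi G\rangle$. Taking $\chi=1$ and substituting $\Gamma\to\Gamma^*$ proves (\ref{eq:key}).

Suppose (A) holds. The function $f_{eq,A}(\Gamma)\varphi(\Gamma^*)$ is $\langle G\rangle_{eq}$ times a probability density. Hence (\ref{eq:master}) with $\chi=1$ gives
\begin{equation}
\lim_{t\to\infty}\langle\omega_tG\rangle=C\,\langle G\rangle_{eq}.
\end{equation}

Suppose instead that (B) holds. Take $t=j\Delta t$, and let $\chi$ be the indicator of $t_m=t$. Stationarity makes $h$ the same function for every $j$. The functional $\chi^\dagger$ indicates that the first sighting among the times $0,\Delta t,\ldots$ occurs at $j\Delta t$. On that event $\bar h(\Gamma(t))$ equals $h_m$, the value of $h$ at the marker. The probabilities of these events sum to one, so summing (\ref{eq:master}) over $j\ge0$ gives
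\begin{equation}
\langle\omega_{t_m}G\rangle=h_m\,\langle G\rangle_{eq}.
\end{equation}
The lag $t_m$ is finite with probability one, since by stationarity the probability of $j$ consecutive failed inspections tends to zero.

In both cases, division by the same formula with $G=1$ removes the unknown constant:
\begin{equation}
\langle G\rangle_w=\langle G\rangle_{eq}.
\end{equation}
The same argument applies to the reverse runs, so (\ref{eq:canon}) holds for the weighted averages. Let $G$ be the indicator that $\Delta W_G$ lies in a set $\mathcal{K}$. Since $\Delta W_G$ is odd under reversal,
\begin{equation}
\int_{\mathcal{K}}e^{-k}\,P_w\!\left[\Delta W_G^F\in dk\right]=e^{-\beta_0\Delta F}\,P_w\!\left[-\Delta W_G^R\in\mathcal{K}\right],
\end{equation}
which is (\ref{eq:cft}) as an identity between measures. Equation (\ref{eq:canon}) with $G=1$ gives (\ref{eq:je}).

\subsection{Section-II}
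Here we prove Result 3(a). We may assume $K\ge1$. By (\ref{eq:c1}) and (\ref{eq:c2}), $\int f_{eq,A}|u_t-C|\,d\Gamma\le K^2e^{-\gamma t}$. By (\ref{eq:c4}), $\E_\Gamma[e^{-\Delta W_G}]\le K^{1/2}$. Equation (\ref{eq:key}) then bounds the systematic errors:
\begin{equation}
\left|\langle\omega_t\rangle-C\right|\le K^2e^{-\gamma t},\qquad\left|\langle\omega_te^{-\Delta W_G}\rangle-Ce^{-\beta_0\Delta F}\right|\le K^{5/2}e^{-\gamma t}.
\label{eq:syst}
\end{equation}
By (\ref{eq:c3}), (\ref{eq:c4}) and the Markov property, both $\omega_t$ and $\omega_te^{-\Delta W_G}$ have second moments at most $K^2e^{\psi t}$.

Let $X(\beta_0)$ be the sample mean of either variable minus its expectation. By (\ref{eq:wg}), each sample is $e^{-\beta_0\Delta E}$ times a positive factor independent of $\beta_0$, with $\Delta E$ taken over the relevant interval. It is therefore analytic in complex $\beta_0$, and its modulus depends only on $\mathrm{Re}\,\beta_0$. On the strip $\mathrm{Re}\,\beta_0\in I$, that modulus is at most the sum of its values at the two ends of $I$. Hence $X$ is analytic inside the strip, and $\langle|X|^2\rangle\le K^2e^{\psi t}/n$ there.

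Choose $\kappa>0$ smaller than the distance from $I'$ to the ends of $I$. The mean value property on discs of radius $\kappa$ gives
\begin{equation}
\left\langle\sup_{I'}|X|^2\right\rangle\le\frac{1}{\pi\kappa^2}\int_Idx\int_{-\kappa}^{\kappa}dy\,\left\langle|X(x+\mathrm{i}y)|^2\right\rangle\le\frac{2|I|K^2}{\pi\kappa}\,\frac{e^{\psi t}}{n}.
\label{eq:stat}
\end{equation}
Set $e^{-\gamma t}=\epsilon_1$ and $n=\lceil\epsilon_1^{-2-\psi/\gamma}\rceil$, so that $e^{\psi t}/n\le\epsilon_1^2$. Now combine (\ref{eq:syst}), (\ref{eq:stat}) and Markov's inequality. With probability at least $0.9$, the two sample means lie within $O(\epsilon_1)$ of $C$ and $Ce^{-\beta_0\Delta F}$, uniformly on $I'$. Both targets are at least $K^{-2}$, so for small $\epsilon_1$ the error of (\ref{eq:est}) is $O(\epsilon_1)$. All constants depend only on $K$, $I$ and $I'$. Taking $\epsilon_1$ to be a small multiple of $\epsilon$ completes the proof.

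\subsection{Section-III}
Here we introduce a family of conductors and prove Result 2. Each conductor has a \textit{hub}, which is a single reversal-invariant state of volume $1$ and energy $-\lambda$. The parameter ranges from $\lambda_A=0$ to a fixed $\lambda_B=U>0$. There are also finitely many \textit{cells}. A cell $x$ is a segment crossed in one direction at unit speed and zero energy, and $x^*$ is the same segment crossed in the opposite direction. Its volume per unit length is $m(x)=m(x^*)$.

At the end of $x$ the system passes to a cell $y$ with probability $w(x\to y)$, or returns to the hub with probability $w(x\to\text{hub})$. During a passage it draws heat from one reservoir and delivers it to the other, with
\[
Q_H=-Q_C=\frac{\sigma(x\to y)}{\beta_C-\beta_H},\qquad\sigma(y^*\to x^*)=-\sigma(x\to y).
\]
A passage thus adds $\sigma$ to $\Delta W_G$ at every $T_0$. On leaving or entering the hub, the system exchanges the energy $\lambda$ with the cold reservoir. We require
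\begin{equation}
\begin{aligned}
m(x)\,w(x\to y)&=e^{\sigma(x\to y)}\,m(y)\,w(y^*\to x^*),\\
\text{rate}(\text{hub}\to x)&=e^{-\beta_C\lambda}\,m(x)\,w(x^*\to\text{hub}).
\end{aligned}
\label{eq:ldb}
\end{equation}

These rules imply (\ref{eq:mr}). Call an excursion from the hub a \textit{flight}. A path in a finite interval is specified by its itinerary and by one time offset for each flight that meets the interval. Because the speed is one, reversal preserves the Lebesgue measure of these offsets. The weight of the path on the left of (\ref{eq:mr}) is the product of four factors: $m$ of the initial cell ($1$ for the hub), the probabilities or rates of the events, the survival probabilities in the hub, and $e^{\beta_HQ_H+\beta_CQ_C}$. Applying (\ref{eq:ldb}) event by event absorbs the exponential, reverses each event, and moves the factor $m$ to the final cell. The survival probabilities are unchanged when path and protocol are both reversed. What remains is the weight of the reversed path.

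If $V$ is the total volume of the cells, then
\begin{equation}
\beta_0\Delta F=\log\frac{1+V}{e^{\beta_0U}+V},\qquad\frac{\partial(\beta_0\Delta F)}{\partial V}=\frac{e^{\beta_0U}-1}{(1+V)(e^{\beta_0U}+V)}>0 .
\label{eq:dFV}
\end{equation}
In the models below there are finitely many flight itineraries $\alpha$. Let $r_\alpha$ be the rate at which itinerary $\alpha$ starts from the hub at $\lambda=0$, and $\ell_\alpha$ its duration. In the steady state, the probabilities of being in the hub and of being in flight $\alpha$ are in the ratio
\begin{equation}
1\;:\;e^{-\beta_C\lambda}\,r_\alpha\ell_\alpha ,
\label{eq:stationary}
\end{equation}
and the position along a flight is uniform.

To prove Result 2, fix $\ell>t$ and label the two systems by $\theta=\pm1$. Each has sixteen channels $b=(b_1,\ldots,b_4)\in\{0,1\}^4$, and each channel consists of five segments $j=0,\ldots,4$ of length $\ell$. A flight crosses a whole channel, rightward or leftward, with all passage probabilities equal to one. The rightward passage from segment $j-1$ to segment $j$ has $\sigma=b_j\log2$. With $|b|=b_1+\cdots+b_4$, put
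\begin{equation}
r_b=\frac1\ell\left[1+\frac\theta8\,(-1)^{|b|}\,2^{b_3+b_4}\right]>0,\qquad m(b,j)=r_b\,2^{-(b_1+\cdots+b_j)} .
\end{equation}
Then (\ref{eq:ldb}) holds, with flight rates $r_b$ to the right and $2^{-|b|}r_b$ to the left.

The $\theta$-dependent part of the rightward rate vanishes when summed over $b_1$ or over $b_2$. That of the leftward rate vanishes when summed over $b_3$ or over $b_4$. Hence, in either direction, the total rate of flights with any one bit prescribed is independent of $\theta$.

In a run shorter than $\ell$, no further event follows a passage or a departure from the hub. The distribution of the record is therefore determined by three things: the stationary probability of the hub, the total departure rate, and the stationary distribution of the time to the next event together with its type (a return to the hub, or a passage with given $\sigma$). By (\ref{eq:stationary}), each involves only sums of flight rates with at most one bit prescribed. So the records have the same distribution for $\theta=+1$ and $\theta=-1$.

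The volumes differ. The $\theta$-dependent part of $\sum_bm(b,j)$ vanishes for $j=0,1$ by the sum over $b_2$, and for $j=3,4$ by the sum over $b_3$. For $j=2$ it equals
\begin{equation}
\frac{\theta}{8\ell}\left(1-\tfrac12\right)^2(1-2)^2=\frac{\theta}{32\,\ell}.
\end{equation}
Multiplying by the length $\ell$ and by the two directions gives $V=V_0+\theta/16$, where $V_0$ does not depend on $\ell$. Result 2 follows from (\ref{eq:dFV}).

\subsection{Section-IV}
Here we prove Result 3(b) by Le Cam's two-point method. We construct two conductors $\theta=\pm1$ of the kind defined in Section-III whose records differ only through very rare flights, while their volumes differ by much more. Fix $0<\eta<\min(\gamma,\psi)$ and a large integer $L$, and put
\begin{equation}
a=\gamma+\psi,\qquad\mu=e^{-\gamma L}.
\end{equation}

\textit{The two systems.} The cells have unit length. They are labelled by a position $j\in\{-L,\ldots,L\}$, a direction $v=\pm1$ and a hidden lane $s=\pm1$. Reversal flips $v$ only. A passage $j\to j+v$ preserves $v$ and $s$. It is \textit{outward}, with $\sigma=a$, if $|j|$ increases, and \textit{inward}, with $\sigma=-a$, if $|j|$ decreases. Define
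\begin{equation}
p(j,v)=\begin{cases}e^{-\eta}&\text{outward},\\ e^{-\eta-a}&\text{inward},\\ 0&|j+v|>L,\end{cases}
\qquad
c_s(j,v)=\begin{cases}1+s/2&(j,v)=(L,+),\\ 1+\theta s/2&(j,v)=(-L,-),\\ 1&\text{otherwise}.\end{cases}
\end{equation}
Let $A_j=\prod_{j'=j}^{L-1}p(j',+)$, so that $A_0=e^{-\eta L}$ and $A_L=1$. The functions
\begin{equation}
g_s(j,+)=1+\tfrac12sA_j,\qquad g_s(j,-)=1+\tfrac12\theta sA_{-j}
\end{equation}
lie in $[\tfrac12,\tfrac32]$ and satisfy $g_s(j,v)=p(j,v)g_s(j+v,v)+[1-p(j,v)]c_s(j,v)$. In lane $s$ we use the corresponding Doob transform:
\begin{equation}
\begin{gathered}
w_{\text{pass}}=p(j,v)\,\frac{g_s(j+v,v)}{g_s(j,v)},\qquad w_{\text{hub}}=[1-p(j,v)]\,\frac{c_s(j,v)}{g_s(j,v)},\\
m(j,s)=\frac\mu2\,g_s(j,+)\,g_s(j,-).
\end{gathered}
\end{equation}
For a passage, $m\,w_{\text{pass}}=\tfrac\mu2\,p(j,v)\,g_s(j,-v)\,g_s(j+v,v)$. Its reverse gives the same expression with $p(j+v,-v)$ in place of $p(j,v)$. The ratio is $e^{\sigma}$, so the first line of (\ref{eq:ldb}) holds. The second line defines the departure rates from the hub.

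The factors $g_s$ telescope along a flight. The flight in lane $s$ from cell $j_1$ to cell $j_2$ in direction $v$ has rate
\begin{equation}
r=\frac\mu2\,c_s(j_1,-v)\,c_s(j_2,v)\,[1-p(j_1,-v)]\,[1-p(j_2,v)]\prod_{\text{passages}}p .
\label{eq:flightrate}
\end{equation}
Work and heat do not depend on the lane, so only the sum of (\ref{eq:flightrate}) over $s$ affects the records. The average of $c_s(j_1,-v)c_s(j_2,v)$ over $s$ is $1$, except for the two flights that cross from end to end, where it is $1+\theta/4$. After summing over lanes, system $+$ therefore differs from system $-$ only by additional end-to-end flights, of total rate
\begin{equation}
r_*=\mu\,e^{-(a+2\eta)L}=e^{-(2\gamma+\psi+2\eta)L}.
\label{eq:rstar}
\end{equation}
The volumes are $V_\theta=2\mu\sum_j(1+\theta A_jA_{-j}/4)$. They tend to zero as $L\to\infty$, and
\begin{equation}
V_+-V_-\ge\mu A_0^2=e^{-(\gamma+2\eta)L}.
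\label{eq:gap}
\end{equation}

\textit{Membership of the class.} We verify (\ref{eq:class}) with $K$ independent of $L$. Take the protocol to be an instantaneous switch. Then $\Delta W_G\in\{0,-\beta_0U\}$ and $\Delta F<0$, which gives (\ref{eq:c4}).

There are $O(L^2)$ itineraries. One with $i\le L$ inward and $o\le L$ outward passages has $\ell_\alpha=i+o+1$ and, by (\ref{eq:flightrate}), $r_\alpha\le2\mu\,e^{-(a+\eta)i-\eta o}$. Put
\[
\gamma'=\gamma+\eta/2,\qquad\psi'=\psi-\eta/2,\qquad Y_\alpha=\psi'+(2a-\psi')\,i>0 .
\]
Then
\begin{equation}
\begin{aligned}
r_\alpha e^{\gamma'\ell_\alpha}&\le2e^{\gamma'}e^{-\gamma L}e^{(\gamma-\eta/2)o}\le2e^{\gamma'}e^{-\eta L/2},\\
r_\alpha e^{Y_\alpha}&\le2e^{\psi'}e^{-\gamma L}e^{(\gamma-\eta/2)i}\le2e^{\psi'}e^{-\eta L/2}.
\end{aligned}
\end{equation}
Consequently, for large $L$,
\begin{equation}
S=\sum_\alpha r_\alpha\ell_\alpha\left(e^{\gamma'\ell_\alpha}+e^{Y_\alpha}\right)=O\!\left(L^3e^{-\eta L/2}\right)\le\min(1,\eta/2).
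\end{equation}

At $\lambda_A=0$ all energies vanish, so $f_{eq,A}=(1+V)^{-1}$ for every $\beta_0$. By (\ref{eq:stationary}), $h(\text{hub})=(1+V)/(1+\sum_\alpha r_\alpha\ell_\alpha)$, which tends to $1$. Summing (\ref{eq:flightrate}) over the flights through a cell and dividing by $m(j,s)$ gives
\begin{equation}
\frac{h(j,v,s)}{h(\text{hub})}=\frac{1}{g_s(j,-v)}\sum_{j_1}c_s(j_1,-v)\,[1-p(j_1,-v)]\prod_{j_1\to j}p ,
\end{equation}
where $j_1$ runs over $j$ and the cells upstream of it. Every $p$ is at most $e^{-\eta}$. The term $j_1=j$ shows that the ratio is at least $(1-e^{-\eta})/3$, and a geometric series shows that it is at most $3/(1-e^{-\eta})$. Thus $1/K\le h\le K$ for a suitable $K$, which also gives (\ref{eq:c1}).

For the remaining conditions, generate the dynamics from a Poisson stream of proposed flights, with rate $r_\alpha$ for itinerary $\alpha$. At $\lambda=0$, a proposal is carried out if the system is in the hub and is discarded otherwise.

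Start two copies independently in the steady state and give them the same proposals. They coincide from the first moment when both are in the hub. If that has not happened by time $t$, the two initial flights (if any) and the proposals made up to $t$ must have total duration at least $t$. By the exponential Markov inequality, this has probability at most
\begin{equation}
e^{-\gamma't}\,(1+S)^2\,e^{St}\le4e^{-\gamma t}.
\end{equation}
Here each factor $1+S$ bounds the exponential moment of an initial flight, by (\ref{eq:stationary}), and $e^{St}$ bounds that of the Poisson stream. It follows that $\int f_{SS}\,|P_t\varphi-\int f_{SS}\varphi|\le8e^{-\gamma t}$ for $|\varphi|\le1$. The lower bound on $h$ then gives (\ref{eq:c2}), after enlarging $K$.

Next, $\log\omega_t^2$ is at most $2a$ times the number of inward passages in $[-t,0]$. A flight that spends a time $d$ in this interval contributes $i'\le\min(i,d+1)$ such passages, so $2ai'\le\psi'd+Y_\alpha$. Hence $\omega_t^2\le e^{\psi't}\prod e^{Y_\alpha}$, where the product runs over the initial flight and all proposals in the interval. Averaging as before,
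\begin{equation}
\langle\omega_t^2\rangle\le(1+S)\,e^{(\psi'+S)t}\le2e^{\psi t},
\end{equation}
which is (\ref{eq:c3}).

\textit{The cost of telling the systems apart.} Apply the same method to both systems, with lanes ignored. By (\ref{eq:stationary}) and (\ref{eq:rstar}), their steady states at any $\lambda\in[0,U]$ can be coupled so that the initial itinerary and position disagree with probability at most $(2L+1)r_*$. During a run, use common proposals, accepted from the hub with probability $e^{-\beta_C\lambda}$, and give system $+$ extra end-to-end proposals at rate $r_*$. Until an initial state disagrees or an extra proposal occurs, the two records are identical, and so are any protocols chosen by feedback. The complete data sets therefore differ with probability at most
\begin{equation}
r_*\left[(2L+1)\,n+\mathcal{T}\right].
\label{eq:tv}
\end{equation}

By (\ref{eq:dFV}) and (\ref{eq:gap}), $|\Delta F_+-\Delta F_-|\ge c_1e^{-(\gamma+2\eta)L}$ for all $\beta_0\in I$, with $c_1>0$ independent of $L$. Let $L$ be the largest integer for which this bound exceeds $2\epsilon$. Then $L=O(\log(1/\epsilon))$ and $e^{-(\gamma+2\eta)L}=O(\epsilon)$. The event that the estimate lies within $\epsilon$ of $\Delta F_+$ has probability at least $0.9$ in system $+$ and at most $0.1$ in system $-$. So (\ref{eq:tv}) is at least $0.8$, and (\ref{eq:rstar}) gives
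\begin{equation}
n+\mathcal{T}\ge\frac{c_2}{\log(1/\epsilon)}\;\epsilon^{-(2\gamma+\psi+2\eta)/(\gamma+2\eta)}
\end{equation}
for some $c_2>0$. The exponent tends to $2+\psi/\gamma$ as $\eta\to0$. Choosing $\eta$ so that it exceeds $2+\psi/\gamma-\delta$ proves (\ref{eq:lower}).

\end{document}
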